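\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{note}[equation]{Note}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\be}{\mathbf e}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\it Proof:}\ }

\begin{document}

\title{The Smallest Root Multiplicities of $E_{10}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\bf Keywords}: hyperbolic Kac-Moody algebra, root multiplicity,
Peterson formula, modular group. \hfil\break
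{\bf 2020 Mathematics Subject Classification}: 17B67, 11P82}

\begin{abstract}
This article concerns the root multiplicities of the hyperbolic Kac-Moody
algebra $E_{10}$. Let $p_8(n)$ be the number of partitions of $n$ in eight
colors. Frenkel proposed $p_8(1-(\alpha,\alpha)/2)$ as an upper bound for
the multiplicity of a root $\alpha$. Kac, Moody, and Wakimoto disproved
this, and later computations suggested that the opposite inequality always
holds. We prove that
$$\mult\alpha\ \geq\ p_8\bigl(1-(\alpha,\alpha)/2\bigr)$$
for every root $\alpha$ of $E_{10}$. This determines the smallest
multiplicity at every norm. For norms at most $-94$ we also find all the
roots that attain it. The proof is an induction on height. It starts from
Kleinschmidt's table, and the inductive step uses Peterson's formula and the
circle method.
\end{abstract}

\maketitle

\section{Introduction}

Our aim in this article is a sharp lower bound for the root multiplicities of
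$E_{10}$. Set $\phi(q)=\prod_{n\geq1}(1-q^n)$ and
$\phi(q)^{-d}=\sum_n p_d(n)q^n$. Guided by the no-ghost theorem, Frenkel
\cite{F} conjectured that
$\mult\alpha\leq p_{r-2}(1-(\alpha,\alpha)/2)$ in every symmetric hyperbolic
Kac-Moody algebra of rank $r$. Legros \cite{L} has recently proved this for
$A_1^{++}$. For $E_{10}$ it is false: Kac, Moody, and Wakimoto \cite{KMW}
found a root of norm $-6$ with multiplicity $727=p_8(4)+1$. The computations
of B\"arwald, Gebert, and Nicolai \cite{BGN} and of Kleinschmidt \cite{Kl}
point to the reverse inequality
\begin{equation}\label{eq:main}
\mult\alpha\ \geq\ p_8\bigl(1-(\alpha,\alpha)/2\bigr),
\end{equation}
which is recorded in \cite[App.~A]{Kl} for heights up to $340$. It says that
each root space is at least as large as the space of transverse string states
with the same momentum.

We prove \eqref{eq:main} for all roots. For $E_{10}$ this solves the lower
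bound half of \cite[Open problem~2]{CFL}, and no bound depending only on the
norm can do better. As far as we know, \eqref{eq:main} was previously
available only in the range of the tables and at affine level at most $2$,
where it follows from \cite{KMW}. Formulas at level $3$ appear in \cite{BB},
and upper bounds in \cite{Bo}, \cite{N}. The circle method was applied to
upper bounds of this kind in \cite{KL}.

In Section 2 we give coordinates for the root lattice and describe the
fundamental chamber. In Section 3 we observe that on this chamber all the
terms of Peterson's formula have the same sign. Proposition \ref{prop:step}
then reduces the inductive step to an inequality involving $p_8$. The terms of
level zero are summed exactly in Section 4. The next three sections evaluate
the whole sum along a Ford circle, following Rademacher \cite{R}, with the
results given in Propositions \ref{prop:main} and \ref{prop:error}. In
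Section 8 we prove \eqref{eq:main} (Theorem \ref{thm:main}) and discuss
equality (Corollary \ref{cor:min}).

The induction starts from the published computer calculation \cite{Kl}, which
we quote and do not repeat. The other numerical input consists of values of
explicit elementary functions.

\section{The root lattice}

Throughout, $\Lambda$ is the $E_8$ lattice. It consists of the vectors in
$\Z^8\cup(\Z+\frac12)^8$ with even coordinate sum, and $\Phi$ is its set of
$240$ roots. We write $\lambda^2=\lambda\cdot\lambda$. As simple roots we take
$$\be_i-\be_{i+1}\ \ (2\leq i\leq7),\qquad \be_7+\be_8,\qquad
\tfrac12(\be_1-\be_2-\dots-\be_7+\be_8).$$
The highest root is $\theta=\be_1+\be_2$, and the Weyl vector is
$\rho=(23,6,5,4,3,2,1,0)$.

We identify the root lattice of $E_{10}$ with $\Z\oplus\Z\oplus\Lambda$. For
$\alpha=(\ell,m,\lambda)$ and $\beta=(\ell',m',\lambda')$ put
$$\ip\alpha\beta=-(\alpha,\beta)=\ell m'+\ell'm-\lambda\cdot\lambda',\qquad
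N(\alpha)=\tfrac12\ip\alpha\alpha=\ell m-\tfrac12\lambda^2 .$$
The simple roots are $(1,-1,0)$, $(0,1,\theta)$, and $(0,0,-v)$ for $v$ simple
in $\Phi$. We call $\ell$ the {\it level} of $\alpha$. Its height is
\begin{equation}\label{eq:ht}
\hgt\alpha=31\ell+30m-\rho\cdot\lambda .
\end{equation}
By \cite[Prop.~5.10]{K}, the roots are the nonzero $\alpha$ with
$N(\alpha)\geq-1$, and the real roots are those with $N(\alpha)=-1$.

\begin{definition}
A positive root $\alpha=(\ell,m,\lambda)$ is {\it dominant} if
$\ip\alpha\beta\geq0$ for every simple root $\beta$. Equivalently, $\lambda$
is dominant for $\Phi$ and $m\geq\ell\geq\lambda\cdot\theta$. We call $\alpha$
{\it special} if $\alpha=(\ell,\ell,\ell\be_1)$.
\end{definition}

Every positive imaginary root is conjugate under the Weyl group $W$ to a
dominant root of no greater height. A special root has even level $\ell$,
height $38\ell$, and $N(\alpha)=\ell^2/2$.

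\begin{lemma}\label{lem:chamber}
Let $\alpha=(\ell,m,\lambda)$ be dominant with $\ell\geq1$, and set
$N=N(\alpha)$. Then
\begin{itemize}
\item[(i)] $\lambda^2\leq\ell^2$ and $N\geq\ell^2/2$;
\item[(ii)] $\hgt\alpha\leq\min\{31\ell+30N/\ell,\ 15\ell+46N/\ell\}$;
\item[(iii)] if $\ell\geq6$ and $\alpha$ is not special, then
$N\geq(\ell^2+\ell)/2-1$.
\end{itemize}
\end{lemma}

\pf Put $s=|\lambda_8|$ and $d=\ell-\lambda_1$. Dominance gives
$d\geq\lambda_2\geq\dots\geq\lambda_7\geq s$ and
$\lambda_2+\dots+\lambda_7\leq\lambda_1+s$. Hence $s\leq\ell/6$,
$\lambda_2\leq\ell/2$, and
\begin{equation}\label{eq:lam}
\lambda^2\leq\lambda_1^2+\lambda_2(\lambda_1+2s)\leq\ell\lambda_1+2s\lambda_2 .
\end{equation}
Thus $\ell^2-\lambda^2\geq2\ell d/3$, which yields (i).

By \eqref{eq:lam} we have
$23\lambda^2/\ell\leq23\lambda_1+6\lambda_2+5s\leq\rho\cdot\lambda$. Therefore
$\hgt\alpha\leq31\ell+30N/\ell-8\lambda^2/\ell$. Part (ii) follows, since
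$\lambda^2\geq\max\{0,2\ell^2-2N\}$.

For (iii) we may assume $m=\ell$, so that $d>0$. We must show
$\ell^2-\lambda^2\geq\ell-2$. For $d\geq3/2$ this follows from the bound
above. For $d=1/2$ or $1$, use $\lambda^2\leq(\ell-d)^2+7d^2$. \qed

\medskip
For $x\in\mathbb R^8$ define $C(x)=\sum_{v\in\Phi}\cos(2\pi v\cdot x)$.

\begin{lemma}\label{lem:cos}
For $\alpha$ as in Lemma \ref{lem:chamber} and $r=\lambda^2/\ell^2$, we have
$|C(\lambda/\ell)|\leq\max\{17,\,240-448r\}$.
\end{lemma}

\pf By a theorem of Serre (\cite{S}, see also \cite{GGR}), the adjoint
character of a compact connected simple Lie group is at least minus the rank.
Since $C+8$ is the adjoint character of $E_8$, we have $C\geq-16$.

For $|u|\leq1$ the function
$$\frac{1-\cos2\pi u}{u^2(1-u^2)}=2\pi^2(1-u^2)\prod_{n\geq2}(1-u^2/n^2)^2$$
is convex in $u^2$, because it is a product of nonnegative decreasing linear
functions of $u^2$. Its tangent at $u^2=1/4$ gives
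$1-\cos2\pi u\geq\frac{32}{9}u^2(1-u^2)(5-8u^2)$. Take
$u=v\cdot\lambda/\ell$ and sum over $v\in\Phi$. As $\Phi$ is a spherical
$7$-design \cite{DGS}, the sums of $u^2,u^4,u^6$ are $60r,36r^2,30r^3$. Hence
$$C(\lambda/\ell)\leq240-\tfrac{32}{9}(300r-468r^2+240r^3).$$
The right side is less than $17$ on $[\frac12,1]$. On $[0,\frac12]$ it is
convex, with end values $240$ and $16$. \qed

\section{Peterson's formula}

In this section we set up the induction. Put $P(n)=p_8(n+1)$, so that $P(n)=0$
for $n<-1$. Then \eqref{eq:main} reads $\mult\alpha\geq P(N(\alpha))$. We will
use three known results.

\begin{theorem}\label{thm:known}
Let $\alpha$ be a positive root, and set $N=N(\alpha)$.
\begin{itemize}
\item[(i)] {\rm\cite{KMW}} At levels $0$ and $1$ we have $\mult\alpha=P(N)$.
At level $2$, $\mult\alpha$ is the coefficient of $q^{N+3}$ in
$\phi(q)^{-8}\bigl(1-\phi(q^2)/\phi(q^4)\bigr)$.
\item[(ii)] {\rm\cite{Bo}} $\mult\alpha\leq p_9(N+1)$.
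\item[(iii)] {\rm\cite[App.~A]{Kl}} If $\alpha$ is dominant and
$\hgt\alpha<340$, then $\mult\alpha\geq P(N)$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:two}
Inequality \eqref{eq:main} holds at level $2$, and it is strict there when
$N(\alpha)\geq3$.
\end{lemma}

\pf By Theorem \ref{thm:known}\,(i), $\mult\alpha-P(N)$ is the coefficient of
$q^{N+3}$ in
$$\Bigl(\phi(q)^{-8}\prod_{i\geq1}(1-q^{4i-2})\Bigr)
\Bigl(\prod_{i\geq2}(1-q^{4i-2})^{-1}-1\Bigr).$$
All coefficients of the first factor are positive. The second factor has
nonnegative coefficients and begins with $q^6$. \qed

\medskip
Set $c_\beta=\sum_{d\geq1}d^{-1}\mult(\beta/d)$. Peterson's formula
\cite[Ex.~11.11, 11.12]{K} states that
\begin{equation}\label{eq:pet}
2\bigl(N(\alpha)+\hgt\alpha\bigr)c_\alpha
=\sum_{\beta+\gamma=\alpha}\ip\beta\gamma\,c_\beta c_\gamma ,
\end{equation}
where the sum is over ordered pairs of positive multiples of positive roots.

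{\it From here to the end of Section 7, $\alpha=(\ell,m,\lambda)$ is a dominant
root with $\ell\geq3$ and $\hgt\alpha\geq340$, and $N=N(\alpha)$.}

\begin{definition}\label{def:S}
For $1\leq j\leq\ell-1$ put
$$S_j=\sum_{\beta\ \mathrm{of\ level}\ j}\ip\beta{\alpha-\beta}\,
P(N(\beta))\,P(N(\alpha-\beta)).$$
Put $S_0=2\sum\ip\beta{\alpha-\beta}\,c_\beta\,P(N(\alpha-\beta))$, where
$\beta$ runs over the positive multiples of positive roots of level $0$.
Finally, define
$$\Delta(\alpha)=\sum_{j=0}^{\ell-1}S_j
-2(N+\hgt\alpha)\bigl(P(N)+c_\alpha-\mult\alpha\bigr).$$
\end{definition}

\begin{proposition}\label{prop:step}
Assume that \eqref{eq:main} holds for the positive roots of height less than
$\hgt\alpha$. Then
$$2(N+\hgt\alpha)\bigl(\mult\alpha-P(N)\bigr)\geq\Delta(\alpha).$$
If $\alpha$ is special, we may add $128P(N-4)$ to the right side.
\end{proposition}

\pf Each term of \eqref{eq:pet} is nonnegative. Indeed, two positive imaginary
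roots lie in the same closed light cone. If instead $\beta=d\beta'$ with
$\beta'$ real, then $\ip\beta\gamma=d\ip{\beta'}\alpha+2d^2>0$ since $\alpha$
is dominant. So we may replace $c_\beta$ by the lower bound $P(N(\beta))$
whenever $\beta$ has positive level, and likewise for $\gamma$. This gives the
first assertion.

Suppose $\alpha$ is special. The $16$ real roots
$\beta'=(1,\mu^2/2-1,\mu)$ with $\mu=\be_1\pm\be_i$ are orthogonal to
$\alpha$. The pair $(2\beta',\alpha-2\beta')$ and its reverse were discarded
above, because $N(2\beta')=-4$. Together they contribute at least $8P(N-4)$.
\qed

\section{The terms of level zero}

The sum $S_0$ nearly cancels the height term in $\Delta(\alpha)$, and here we
carry out this cancellation exactly. Define
$$f=\sum_nP(n)q^n=q^{-1}\phi(q)^{-8},\qquad D(q)=\sum_{d,d'\geq1}d\,q^{dd'},$$
$$J(q,z)=\frac1{2-z-z^{-1}}\prod_{n\geq1}
\frac{(1-q^n)^4}{(1-zq^n)^2(1-z^{-1}q^n)^2}.$$
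Kronecker's identity (see \cite{W}) reads
$$\frac{1-uv}{(1-u)(1-v)}+\sum_{d,d'\geq1}q^{dd'}(u^dv^{d'}-u^{-d}v^{-d'})
=\frac{\phi(q)^2\,[uv]}{[u]\,[v]},$$
where $[u]=\prod_{n\geq1}(1-uq^{n-1})(1-u^{-1}q^n)$. Put $u=e^{-x}z$ and
$v=e^{-x}z^{-1}$, divide by $2x$, and let $x\to0$. The result is
\begin{equation}\label{eq:kron}
\sum_{d,d'\geq1}(d+d')q^{dd'}z^{d'-d}=\frac1{2-z-z^{-1}}-J(q,z).
\end{equation}

\begin{proposition}\label{prop:zero}
The number $S_0-2(N+\hgt\alpha)P(N)$ is the coefficient of $q^N$ in $fZ$, where
$$Z=\frac{40}\ell-42\ell-2N+16\ell D(q^\ell)
-\frac1\ell\sum_{j=1}^{\ell-1}C(j\lambda/\ell)\,J(q,e^{2\pi ij/\ell}).$$
\end{proposition}

\pf We write $S_0$ as the coefficient of $q^N$ in $f$ times a series. The
roots $(0,n,0)$ contribute $16\ell D(q^\ell)$ to this series. Let $\beta$ be a
positive real root of level $0$, and put $k=\ip\alpha\beta$. The multiples of
$\beta$ contribute $2T_k$, where $T_k=\sum_{d\geq1}(k+2d)q^{d(d+k)}$.

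Fix a positive $v\in\Phi$ and put $k_v=v\cdot\lambda$, so that
$0\leq k_v\leq\ell$. As $\beta$ runs over the positive roots $(0,n,\pm v)$,
the number $k$ runs over $|k_v+n\ell|$ for $n\in\Z$. The series
$\sum_{k\in\Z}T_{|k|}z^k$ is the left side of \eqref{eq:kron}, and it equals
$2D(q)$ at $z=1$. We average over the $\ell$th roots of unity and use
$$\sum_{j=1}^{\ell-1}\frac{\cos(2\pi jk/\ell)}{4\sin^2(\pi j/\ell)}
=\frac{\ell^2-1}{12}-\frac{k(\ell-k)}2\qquad(0\leq k\leq\ell).$$
In this way the real roots contribute the last term of $Z$, together with
$$\frac2\ell\sum_{v>0}\Bigl(2D(q)+\frac{\ell^2-1}{12}
-\frac{k_v(\ell-k_v)}2\Bigr).$$
The coefficient of $q^N$ in $8Df$ is $(N+1)P(N)$. Also
$\sum k_v=2\rho\cdot\lambda$ and $\sum k_v^2=30\lambda^2$. So the last display
contributes $(60m+40/\ell+20\ell-2\rho\cdot\lambda)P(N)$ to $S_0$, and the
result follows from \eqref{eq:ht}. \qed

\section{Estimates from the modular group}

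We now fix our parameters and paths of integration, and bound the modular
forms that will occur along them. Put
\begin{equation}\label{eq:par}
\begin{gathered}
a=\frac{4\pi^2}3,\qquad X=N+\frac23,\qquad \zeta=\sqrt{aX},\\
L=\zeta+6,\qquad \sigma=\frac aL,\qquad K=\frac{\zeta^2}L=X\sigma,\qquad
h=\frac{3L}{2\pi\ell}=\frac{2\pi}{\ell\sigma}.
\end{gathered}
\end{equation}
For $1\leq j\leq\ell-1$ put $j'=\ell-j$ and
\begin{equation}\label{eq:parj}
\nu_j=\frac{\ell^2}{jj'},\qquad k_j=\nu_j-1,\qquad \kappa_j=\frac{2k_j}3,
\qquad b_j=\frac{k_j^2-1}3 .
\end{equation}
We drop the subscript when $j$ is fixed. Lemma \ref{lem:chamber} gives
$N\geq\max\{25,\ell^2/2\}$, so that
\begin{equation}\label{eq:range}
\zeta\geq18.3\qquad\hbox{and}\qquad\zeta\geq2.565\,\ell .
\end{equation}
These two inequalities imply
\begin{equation}\label{eq:conseq}
k_j\leq0.397\,\zeta,\qquad h(1-1/\ell)\geq1.224,\qquad \kappa_j\sigma\leq3.43,
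\qquad \sigma\leq0.542,\qquad K\leq L-10 .
\end{equation}

For $\tau$ in the upper half plane, let $H(\tau)$ be the largest imaginary
part in its $\mathrm{SL}_2(\Z)$-orbit. We write $\eta$ for the Dedekind
function and $E_2,E_4$ for the normalized Eisenstein series. For
$x,\xi\in\mathbb R^8$ and $y=\im\tau$, define
$$\Theta_s(\tau)=\sum_{\mu\in\Lambda}\bigl(\pi y(\mu-x)^2-2\bigr)^s
e^{\pi i\tau(\mu-x)^2+2\pi i\mu\cdot\xi}\qquad(s=0,1).$$

\begin{lemma}\label{lem:mod}
Let $H\geq\max\{1.2,H(\tau)\}$, and put
$\Xi(\tau)=\max\{1.65,\,1.13H(\tau)^2\}$. Then
\begin{itemize}
\item[(i)] $y^{-2}|\eta(\tau)|^{-8}\leq1.0045\,H^{-2}e^{2\pi H/3}$;
\item[(ii)] $y\,|E_2(\tau)-3/(\pi y)|\leq H-0.93$;
\item[(iii)] $y^2|\Theta_0(\tau)|\leq\Xi(\tau)$ and
$y^2|\Theta_1(\tau)|\leq3.4\,\Xi(\tau)$.
\end{itemize}
\end{lemma}

\pf The left sides of (i) and (ii) are $\mathrm{SL}_2(\Z)$-invariant. Since
$\Lambda$ is even and unimodular, $\Theta_0$ transforms with weight $4$, up to
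a change of $x,\xi$ and a constant of absolute value $1$. The Maass operator
$\partial_\tau-2i/y$ sends $\Theta_0$ to $i\Theta_1/y$, which therefore has
weight $6$. So in all three parts we may assume $y=H(\tau)\geq\sqrt3/2$.

The left sides of (i) and (ii) are at most
$$y^{-2}e^{2\pi y/3}\phi(e^{-2\pi y})^{-8}\qquad\hbox{and}\qquad
|y-3/\pi|+24yD(e^{-2\pi y}).$$
By Poisson summation, $\sum_\mu e^{-\pi y(\mu-x)^2}\leq E_4(iy)$. Also
$|G-2|\leq2+4e^{G/4-2}$ for $G\geq0$. So the left sides in (iii) are at most
$$y^2E_4(iy)\qquad\hbox{and}\qquad y^2\bigl(2E_4(iy)+4e^{-2}E_4(3iy/4)\bigr).$$
All four majorants are convex for $y\geq\sqrt3/2$. At $y=\sqrt3/2$ they are
less than $8.5$, $0.19$, $1.57$, $5.5$ respectively. For $y\geq1.2$ we have
$\phi(e^{-2\pi y})^{-8}<1.0045$ and $24yD(e^{-2\pi y})<0.016$. For $y\geq1.21$
we have $E_4(iy)<1.121$ and $E_4(3iy/4)<1.83$. This gives the stated bounds for
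these $y$, and convexity gives them for the remaining $y$. \qed

\medskip
Let $\Gamma$ be the circle $w=\sigma e^{i\psi}\cos\psi$ with
$|\psi|\leq\pi/2$. On it we have $\re(1/w)=1/\sigma$ and
$|dw|=\sigma\,d\psi$. Let $\Gamma_0$ be the arc $|\psi|\leq\pi/3$. For $d=1$
or $\ell$, let $\Gamma_d$ consist of $\Gamma_0$ and the vertical segments that
join its ends to $\sigma/4\pm\pi i/d$. Put
\begin{equation}\label{eq:vartheta}
\vartheta=\max\{h^{-2},\ 0.6/h,\ 1/4\}.
\end{equation}

\begin{lemma}\label{lem:path}
Let $w\in\Gamma_\ell$, $\tau=i\ell w/2\pi$, and $0\leq r<j$. Then
$H((\tau+r)/j)\leq jh$. If $w\in\Gamma_0$ and $r\neq0$, then
$H((\tau+r)/j)\leq jh\vartheta$. Moreover $H(iw/2\pi)\leq2\pi/\sigma$ for
$w\in\Gamma_1$.
\end{lemma}

\pf We have $H((\tau+r)/j)=j\im\tau/|c\tau+d|^2$ for some nonzero
$(c,d)\in\Z^2$ with $d\equiv cr\pmod j$. On $\Gamma_0$ we have
$\im(-1/\tau)=h$. So $\im\tau/|c\tau+d|^2$ equals $h/c^2$ when $d=0$, and is
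at most $1/h$ when $d\neq0$. The pair $\pm(1,0)$ occurs only when $r=0$.

On the vertical segments we have $|\re\tau|\leq1/2$, $\im\tau=1/(4h)$, and
$\im(-1/\tau)\leq h$. Hence $\im\tau/|c\tau+d|^2\leq h$ for all nonzero
$(c,d)$. The last assertion is the same argument with $\ell=j=1$. \qed

\section{The main term}

In Section 7 we will show that $\Delta(\alpha)$ is close to
\begin{equation}\label{eq:model}
\mathcal M=\frac1{2\pi i}\int_\Gamma\Bigl(\frac w{2\pi}\Bigr)^4e^{a/w+Xw}
\Bigl(Z_0+\frac2\ell\sum_{j=1}^{\ell-1}\Bigl(\frac a{w^2}-b_j\Bigr)
e^{\kappa_jw}\Bigr)dw,
\end{equation}
where $Z_0=2a/(\ell w^2)-8/w+40/\ell-124\ell/3-2N$. Here we bound $\mathcal M$
from below. The integrals involved are Bessel functions:
$$F_n(x):=\frac1{2\pi i}\int_\Gamma\frac{w^ne^{a/w+xw}}{(2\pi)^4}\,dw
=\frac{(a/x)^{(n+1)/2}}{(2\pi)^4}\,I_{n+1}(2\sqrt{ax}).$$
Write $F=F_4$. We have $F_n'=F_{n+1}$, and integration by parts gives
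$xF=aF_2-4F_3$. Therefore
\begin{equation}\label{eq:model2}
\mathcal M=\frac2\ell\sum_{j=1}^{\ell-1}
\Bigl(aF_2(X+\kappa_j)-aF_2(X)-b_jF(X+\kappa_j)\Bigr)
+\Bigl(\frac{40}\ell+\frac43-\frac{124\ell}3\Bigr)F(X).
\end{equation}

\begin{lemma}\label{lem:bessel}
Suppose $s=\sqrt{ax}\geq18.3$. Then at $x$ we have
\begin{itemize}
\item[(i)] $aF_3/F\geq s+2.25$;
\item[(ii)] $s+2.75\leq aF/F'\leq s+3.04$;
\item[(iii)] $-(\log F)''\geq a^2(s-3.25)/\bigl(2s^2(s+3.04)^2\bigr)$;
\item[(iv)] $F\geq(2\pi)^{-4}(a/s)^5(4\pi s)^{-1/2}e^{2s-7.6/s}$.
\end{itemize}
\end{lemma}

\pf With $u=(2n+3)/4$, the inequalities of Amos \cite{A} for ratios of Bessel
functions read
$$u+\sqrt{s^2+u^2}\ \leq\ aF_n/F_{n+1}\ \leq\ u+\sqrt{s^2+(u+1/2)^2}.$$
They give (i) and (ii). Put $Y=aF/F'$. From $xF''+6F'=aF$ we obtain
$$-(\log F)''=a^2\bigl(s^2+9-(Y-3)^2\bigr)/(s^2Y^2).$$
The upper bound of Amos gives $(Y-3)^2\leq s^2-s/2+10.625$, which proves
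(iii). The lower bound gives
$\frac d{ds}\log F=2s/Y\leq2-5.5/s+7.6/s^2$. Integrating this to infinity and
using $I_5(2s)\sim e^{2s}/\sqrt{4\pi s}$, we get (iv). \qed

\begin{definition}\label{def:M}
For any $\ell\geq3$ and $\zeta$ that satisfy \eqref{eq:range}, put
$$\zeta_j=\sqrt{\zeta^2+a\kappa_j},\qquad\bar\zeta_j=\frac{\zeta+\zeta_j}2,
\qquad\mathcal I_j=\Bigl[\frac{a\kappa_j}{\bar\zeta_j+3.1},\
\frac{a\kappa_j}{\bar\zeta_j+2.75}\Bigr],$$
$$g(u)=\frac{4a}9\cdot\frac{e^u-1-u}{u^2}-\frac{e^u}3,\qquad
A_j(u)=k_j^2\,g(u)+\frac{e^u}3+\frac{k_ju^3e^{2u/5}}{90},$$
$$M(\ell,\zeta)=\frac2\ell\sum_{j=1}^{\ell-1}
\Bigl(\kappa_j(\zeta+2.25)+\min_{u\in\mathcal I_j}A_j(u)\Bigr)
+\frac{40}\ell+\frac43-\frac{124\ell}3 .$$
\end{definition}

\begin{proposition}\label{prop:main}
We have $\mathcal M\geq M(\ell,\zeta)F(X)$. Moreover $M(\ell,\zeta)$ is
increasing in $\zeta$.
\end{proposition}

\pf Fix $j$ and put $u=\log\bigl(F(X+\kappa)/F(X)\bigr)$. Then
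$u=\int_\zeta^{\zeta_j}(2s/Y)\,ds$ with $Y$ as above, and
$\zeta_j-\zeta\leq1.75$ by \eqref{eq:conseq}. Lemma \ref{lem:bessel}\,(ii) and
the concavity of $s/(s+2.75)$ give $u\leq a\kappa/(\bar\zeta_j+2.75)$. The mean
of $s$ for the measure $2s\,ds$ is at most $\bar\zeta_j+0.02$, so Jensen's
inequality gives $u\geq a\kappa/(\bar\zeta_j+3.1)$. Thus $u\in\mathcal I_j$.

The bound in Lemma \ref{lem:bessel}\,(iii) decreases with $s$. Let $\gamma$ be
its value at $s=\zeta_j$. Since $a\kappa/u\geq\zeta_j+1.87$,
$$\gamma\kappa^2\geq\frac{u^3}{2a\kappa}\cdot
\frac{(\zeta_j+1.87)^3(\zeta_j-3.25)}{\zeta_j^2(\zeta_j+3.04)^2}
\geq\frac{0.4\,u^3}{a\kappa}.$$
For $0\leq v\leq1$ we have
$F(X+v\kappa)\geq F(X)e^{uv}\bigl(1+\frac12\gamma\kappa^2v(1-v)\bigr)$. Insert
this in Taylor's formula
$$aF_2(X+\kappa)-aF_2(X)=a\kappa F_3(X)
+a\kappa^2\int_0^1(1-v)F(X+v\kappa)\,dv .$$
Jensen's inequality gives $\int_0^1v(1-v)^2e^{uv}dv\geq e^{2u/5}/12$. Together
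with Lemma \ref{lem:bessel}\,(i), this shows that the $j$th summand of
\eqref{eq:model2} is at least $\bigl(\kappa(\zeta+2.25)+A_j(u)\bigr)F(X)$. The
first assertion follows.

For the second, put $u=a\kappa/(\bar\zeta_j+v)$ with $v\in[2.75,3.1]$ fixed.
Then $-u^2/(a\kappa)\leq du/d\zeta<0$. So $\kappa\zeta+A_j(u)$ increases with
$\zeta$ provided that $u^2A_j'(u)/k^2<4a/9$. We have $u\leq3.5$ and
$u\leq0.42k$, whence
$$u^2A_j'(u)/k^2\leq u^2g'(u)+0.06\,e^u+0.005(3u^3+0.4u^4)e^{2u/5}.$$
On $[0,3.5]$ the right side is less than $3$, while $4a/9>5.8$. \qed

\section{The error term}

Our next task is to bound $\Delta(\alpha)-\mathcal M$. We begin by defining the
function that will serve as the bound.

\begin{definition}\label{def:R}
Let $h\geq1.224$ and $c\geq0$, and let $\vartheta$ be as in
\eqref{eq:vartheta}. For integers $1\leq j\leq j'$ with $j'\geq2$, put
$$n=\frac1j+\frac1{j'},\qquad B=\frac23\Bigl(\frac1{j^2}+\frac1{j'^2}\Bigr),
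\qquad\varrho=\exp\Bigl(\frac{4\pi}{3h}\Bigl(n-\frac1{j+j'}\Bigr)\Bigr),
\qquad\omega=e^{-2\pi h/n},$$
$$p=\frac{jn}{2h},\qquad
\chi=\max\Bigl\{\frac{1.65\,n^2}{h^2},\ \frac{18.08\,p^4}{(1+p^2)^4},\ 0.071\Bigr\},
\qquad\varepsilon_d=\frac{1.01(d-1)}{\vartheta^2}\,e^{-2\pi dh(1-\vartheta)/3}.$$
Set $c_1=c$, and $c_j=248$ for $j\geq2$. Define
\begin{align*}
\mathcal E_{j,j'}(h,c)&=(c_j+25000\,\omega)\,\omega
\Bigl(\Bigl(\frac{h^2}3+B\Bigr)\varrho+h^2\Bigr)
+\varrho\,(\varepsilon_j\chi+1.6\,\varepsilon_{j'})
\Bigl(\frac{(1+\vartheta)h^2}3+\frac{3hn}{4\pi}+B\Bigr),\\
\mathcal E(\ell,h,c)&=2\sum_{j\geq1}\mathcal E_{j,\,\max\{j,\ell-j\}}(h,c).
\end{align*}
Finally, with $L,K,h$ obtained from $\ell,\zeta$ as in \eqref{eq:par}, put
$$R(\ell,\zeta,c)=e^{19/L}\Bigl(\ell\,\mathcal E(\ell,h,c)
+0.0205\,(65+8\ell)\,L^3K^{1/2}e^{-3K/4}\Bigr).$$
\end{definition}

We will measure errors in terms of
$$U=\Bigl(\frac\sigma{2\pi}\Bigr)^5e^{L+K}\sqrt{\frac\pi{K-3}},\qquad
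V=\Bigl(\frac\sigma{2\pi}\Bigr)^4\frac a{\sigma^2}\,e^{L+K/4}.$$
Say that a function on $\Gamma_0$ has {\it size} $E$ if its absolute value is at
most $\ell E(\sigma/2\pi)^4e^{L+K\cos^2\psi}\sec^2\psi$. Its integral over
$\Gamma_0$, divided by $2\pi i$, then has absolute value at most $\ell EU$. To
see this, substitute $u=\sin\psi$ and use $(1-u^2)^{-3/2}\leq e^{3u^2}$ for
$u^2\leq3/4$.

Since $S_j=S_{\ell-j}$, we fix $j\leq j'=\ell-j$ and put $t=j/\ell$,
$t'=j'/\ell$. In the notation of Definition \ref{def:R},
$$\nu=\ell n,\qquad a/\sigma^2=\ell^2h^2/3,\qquad2b=\ell^2B,\qquad
e^{\kappa\sigma}=\varrho,\qquad e^{-3L/\nu}=\omega<4.6\cdot10^{-4}.$$
We regard $f$ as the function $e^{-4\pi i\tau/3}\eta(\tau)^{-8}$ of $\tau$,
where $q=e^{2\pi i\tau}$.

\begin{lemma}\label{lem:int}
Put $\tau=i\ell w/2\pi$, $\tau_1=(\tau+r)/j$, $\tau_2=(\tau+r')/j'$, and
$Y_\mu=\frac\nu2(\mu-t\lambda)^2$. Then
$$S_j=\frac1{2\pi i}\int_{\Gamma_\ell}\
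\sum_{r=0}^{j-1}\sum_{r'=0}^{j'-1}\Psi_{r,r'}\,dw,$$
where
\begin{multline*}
\Psi_{r,r'}=\frac\nu\ell\,e^{Nw}f(\tau_1)f(\tau_2)\sum_{\mu\in\Lambda}
\Bigl(Y_\mu-\frac23(\nu-2)-\frac{t'}{3t}E_2(\tau_1)-\frac t{3t'}E_2(\tau_2)\Bigr)\\
\times e^{-wY_\mu+\pi i(r\mu^2/j+r'(\lambda-\mu)^2/j')}.
\end{multline*}
\end{lemma}

\pf Let $\beta=(j,m',\mu)$, $N_1=N(\beta)$, and $N_2=N(\alpha-\beta)$. A direct
calculation gives
$$N=\frac{N_1}t+\frac{N_2}{t'}+Y_\mu,\qquad
\ip\beta{\alpha-\beta}=\frac{t'}tN_1+\frac t{t'}N_2+Y_\mu .$$
For fixed $\mu$, the pairs $(N_1,N_2)$ that occur are the solutions of the
first equation with $N_1\equiv-\mu^2/2\pmod j$ and
$N_2\equiv-(\lambda-\mu)^2/2\pmod{j'}$. Under these congruences the two sides
of that equation differ by an element of $\ell\Z$. So the equation is detected
by an integral over a period $2\pi i/\ell$, and the congruences are detected by
the sums over $r$ and $r'$. It remains to use
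$\sum_dd\,P(d)q^d=-\frac13(2+E_2)f$. \qed

\begin{lemma}\label{lem:rr}
On $\Gamma_0$ the sum of the $\Psi_{r,r'}$ with $(r,r')\neq(0,0)$ has size
$$\varrho\,(\varepsilon_j\chi+1.6\,\varepsilon_{j'})
\bigl((1+\vartheta)h^2/3+3hn/4\pi+B\bigr).$$
The vertical segments of $\Gamma_\ell$ contribute at most $6.5V$ in absolute
value to $S_j$.
\end{lemma}

\pf The imaginary parts of $\tau_1$, $\tau_2$, and $\tau_3=\tau_1+\tau_2$ are
$$y_1=\frac{\re w}{2\pi t},\qquad y_2=\frac{\re w}{2\pi t'},\qquad
y=\frac{\nu\re w}{2\pi}\leq\frac nh<0.82 .$$
Up to a constant of absolute value $1$, the exponential in $\Psi_{r,r'}$ is the
one in $\Theta_0(\tau_3)$, with $x=t\lambda$ and a real $\xi$. Write
$E_2^*(\tau_s)=E_2(\tau_s)-3/(\pi y_s)$. The factor in parentheses equals
$$\frac{\pi y(\mu-x)^2-2}{\re w}-\frac23(\nu-2)
-\frac{t'}{3t}E_2^*(\tau_1)-\frac t{3t'}E_2^*(\tau_2).$$
By Lemma \ref{lem:path} we have $H(\tau_1)\leq jh\vartheta_1$. Here
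$\vartheta_1=\vartheta$ if $w\in\Gamma_0$ and $r\neq0$, and $\vartheta_1=1$
otherwise. Likewise $H(\tau_2)\leq j'h\vartheta_2$. Both bounds are at least
$1.2$. We apply Lemma \ref{lem:mod}, using $y_1y_2/y^2=1/\nu$ and
$3.4-0.93\cdot2\pi/3<1.5$. With $G_d(v)=v^{-2}e^{-2\pi dh(1-v)/3}$, this gives
\begin{multline}\label{eq:psi}
|\Psi_{r,r'}|\leq1.01\,\ell\Bigl(\frac\sigma{2\pi}\Bigr)^4e^{L+(X+\kappa)\re w}\,
G_j(\vartheta_1)G_{j'}(\vartheta_2)\,y^2\,\Xi(\tau_3)\\
\times\Bigl(\frac\sigma{\re w}\Bigl(\frac{(\vartheta_1+\vartheta_2)h^2}3
+\frac{3hn}{4\pi}\Bigr)+B\Bigr).
\end{multline}
We always have $yH(\tau_3)\leq1$, and so $y^2\Xi(\tau_3)\leq1.13$.

Suppose $w\in\Gamma_0$, $r\neq0$, and $r'=0$. Then $\tau_3$ lies on the circle
of diameter $n/h$ that touches the real line at $r/j$. From any integer this
circle is seen under an angle of at most $2\arctan p<\pi/2$. Considering
$y^2/|c\tau_3+d|^2$ for $c=0$, $|c|=1$, and $|c|\geq2$, we find
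$$yH(\tau_3)\leq\max\bigl\{y^2,\ 4p^2/(1+p^2)^2,\ 1/4\bigr\}.$$
Hence $y^2\Xi(\tau_3)\leq\chi$, and these terms account for
$\varepsilon_j\chi$. The terms with $r'\neq0$ account for
$1.13(1+\varepsilon_j)\varepsilon_{j'}\leq1.6\,\varepsilon_{j'}$, since
$\varepsilon_j<0.415$. This proves the first assertion.

On the vertical segments $\re w=\sigma/4$. By \eqref{eq:psi},
\eqref{eq:range}, and \eqref{eq:conseq}, the sum of all $jj'$ terms has
absolute value at most
$$1.142\,\ell\,e^{\kappa\sigma/4}\Bigl(\frac\sigma{2\pi}\Bigr)^4e^{L+K/4}
\Bigl(\frac{8a}{\nu\sigma^2}+\frac6\sigma+\frac23(\nu-2)\Bigr)
\leq1.142\cdot2.36\cdot2.4\,\ell V\leq6.5\,\ell V .$$
The segments have total length less than $2\pi/\ell$. \qed

\begin{lemma}\label{lem:00}
On $\Gamma_0$, the difference between $\Psi_{0,0}$ and the $j$th term of the
integrand in \eqref{eq:model} has size
$\bigl(|C(t\lambda)|+8+25000\,\omega\bigr)\,\omega\,(h^2/3+B)\varrho$.
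\end{lemma}

\pf The transformation law of $\eta$ and Poisson summation give
\begin{align*}
f(\tau/j)&=e^{2w/3t}\Bigl(\frac w{2\pi t}\Bigr)^4
\sum_{d\geq0}p_8(d)\,e^{(1-3d)at/w},\\
\sum_\mu e^{-wY_\mu}&=\Bigl(\frac{2\pi}{\nu w}\Bigr)^4
\sum_{\xi\in\Lambda}\cos(2\pi t\,\xi\cdot\lambda)\,e^{-3a\xi^2/2\nu w},
\end{align*}
and similarly for $f(\tau/j')$. The factors $N_1/t$, $N_2/t'$, $Y_\mu$ arise
by applying $-d/dw$ to these three series. In the combination
$\ip\beta{\alpha-\beta}$ the terms in $1/w$ cancel. Writing $s=d+d'+\xi^2/2$,
we obtain
\begin{multline*}
\Psi_{0,0}=\frac1\ell\Bigl(\frac w{2\pi}\Bigr)^4e^{a/w+(X+\kappa)w}
\sum_{d,d',\xi}p_8(d)p_8(d')\cos(2\pi t\,\xi\cdot\lambda)\\
\times\Bigl(\frac{(2-3s)a}{w^2}-2b\Bigr)e^{-3a(dt+d't'+\xi^2/2\nu)/w}.
\end{multline*}
The term $s=0$ is the one in \eqref{eq:model}. The last exponential has
absolute value at most $\omega^{s+d'}$, because $t\geq1/\nu$ and
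$t'\geq2/\nu$. So the terms with $s=1$ have size
$(|C(t\lambda)|+8+8\omega)\,\omega\,(h^2/3+B)\varrho$. The terms with $s\geq2$
are counted by
$$E_4\,\phi^{-16}=\sum_s u_sq^s=1+256q+6152q^2+78848q^3+\cdots,$$
and $\sum_{s\geq2}(3s-2)u_s\omega^s\leq24900\,\omega^2$. \qed

\begin{proposition}\label{prop:error}
With $c=|C(\lambda/\ell)|+8$ we have
$|\Delta(\alpha)-\mathcal M|\leq R(\ell,\zeta,c)F(X)$.
\end{proposition}

\pf The sums $S_j$ with $j\geq1$ were treated above. By Proposition
\ref{prop:zero},
$$S_0-2(N+\hgt\alpha)P(N)=\frac1{2\pi i}\int_{\Gamma_1}e^{Nw}fZ\,dw,
\qquad q=e^{-w}.$$
We have $D(e^{-v})\leq\pi^2/6v^2$ for $v>0$, and
$\ell^2/2\leq N\leq a/\sigma^2$. So \eqref{eq:kron} gives
$|J|\leq\ell^2/16+4a/\sigma^2$ on $\Gamma_1$, and then
$|Z|\leq1015\,a/\sigma^2$. On the vertical segments, Lemmas \ref{lem:mod} and
\ref{lem:path} give
$|e^{Nw}f|\leq\frac{1.0045}{16}(\sigma/2\pi)^4e^{L+K/4}$. Hence these segments
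contribute at most $64V$.

Put $\tilde q=e^{-3a/w}$, so that $|\tilde q|=e^{-3L}$ on $\Gamma_0$. The
transformation laws of $\eta$, of $E_2$, and of Jacobi's theta function give
\begin{align*}
e^{Nw}f&=(w/2\pi)^4e^{a/w+Xw}\phi(\tilde q)^{-8},\\
16\ell D(q^\ell)&=\frac{2a}{\ell w^2}-\frac8w+\frac{2\ell}3
-\frac{48a}{\ell w^2}D(\tilde q^{\,1/\ell}),\\
J(q,e^{2\pi it})&=\frac{3a}{w^2}\,\tilde q^{\,tt'}\phi(\tilde q)^4
\prod_{d\geq0}(1-\tilde q^{\,d+t})^{-2}(1-\tilde q^{\,d+t'})^{-2}.
\end{align*}
Replacing $\phi(\tilde q)^{-8}$ by $1$ costs less than $0.1V$. The first three
terms of the second line, together with the constants in $Z$, make up $Z_0$.
The $j$th term of the sum in $Z$ gives an error of size
$(|C(t\lambda)|+1000\,\omega)\,\omega h^2$, and so does the $j'$th. The last
term of the second line gives an error of size $2(8+32\omega)\,\omega h^2$,
with $\omega$ taken at $j=1$. We assign half of it to $j=1$ and half to
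$j=\ell-1$. Combining this with Lemmas \ref{lem:rr} and \ref{lem:00}, we see
that these errors on $\Gamma_0$ add up to at most $\ell\,\mathcal E(\ell,h,c)U$.

On $\Gamma\setminus\Gamma_0$ we have $|w|\leq\sigma/2$ and
$\re w\leq\sigma/4$. There the integrand of \eqref{eq:model} is at most $3V$ in
absolute value, so this part contributes less than $0.3V$.

It remains to bound $c_\alpha-\mult\alpha$. The transformation law of $\eta$
gives $\phi(e^{-2\sigma})^{-9}\leq(\sigma/\pi)^{9/2}e^{9L/16}$. For $d\geq2$,
Theorem \ref{thm:known}\,(ii) and \eqref{eq:conseq} then yield
$$\mult(\alpha/d)\leq e^{2\sigma(N/4+1)}\phi(e^{-2\sigma})^{-9}
\leq0.018\,\sigma^2V/a .$$
By Lemma \ref{lem:chamber} we have $2(N+\hgt\alpha)\leq53N\leq53a/\sigma^2$.
Only divisors $d$ of $\ell$ occur, so
$2(N+\hgt\alpha)(c_\alpha-\mult\alpha)\leq\ell V$.

Altogether
$|\Delta(\alpha)-\mathcal M|\leq\ell\,\mathcal E(\ell,h,c)U+(65+8\ell)V$. By
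definition $V\leq0.0205\,L^3K^{1/2}e^{-3K/4}U$. Finally, Lemma
\ref{lem:bessel}\,(iv) and $L\geq24.3$ give
$$\log\frac U{F(X)}\leq\frac92\log\Bigl(1-\frac6L\Bigr)+\frac{1.5}{K-3}
+\frac{36}L+\frac{7.6}{L-6}\leq\frac{19}L ,$$
and the result follows. \qed

\medskip
We close the section with an estimate for the extra term in Proposition
\ref{prop:step}.

\begin{lemma}\label{lem:gain}
Suppose $\alpha$ is special, so that $\ell$ is even and $\ell\geq10$. Then
$128P(N-4)/F(X)$ exceeds $18$, $25$, $31$ for $\ell=10$, $12$, $14$
respectively, and it exceeds $37$ for $\ell\geq16$.
\end{lemma}

\pf Repeat the estimate of the integral over $\Gamma_1$, with $1$ in place of
$Z$ and $N-4\geq46$ in place of $N$. With $L,K$ adjusted accordingly, we get
$$\Bigl|\frac{P(N-4)}{F(X-4)}-1\Bigr|
\leq0.0205\,e^{19/L}L^3K^{1/2}e^{-3K/4}<0.01 .$$
Lemma \ref{lem:bessel}\,(ii) gives
$F(X-4)/F(X)\geq\exp\bigl(-4a/(\sqrt{a(X-4)}+2.75)\bigr)$. This increases with
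$X=\ell^2/2+2/3$, and the stated values follow. \qed

\section{The lower bound}

In this section we compare $M$ with $R$ and complete the induction. Let
$\alpha=(\ell,m,\lambda)$ be dominant with $\ell\geq3$ and
$\hgt\alpha\geq340$, and keep the notation \eqref{eq:par}. By Lemma
\ref{lem:chamber} we have $N\geq N_0$, where
$$N_0=25,\ 29,\ 31,\ 33,\ 36,\ 39\qquad\hbox{for }\ell=3,4,5,6,7,8.$$
For $\ell\geq9$ we take $N_0=\ell^2/2$ if $\alpha$ is special, and
$N_0=(\ell^2+\ell)/2-1$ if it is not.

\begin{definition}\label{def:zeta0}
For $\ell\leq15$ put $\zeta_0=\sqrt{a(N_0+2/3)}$. For $\ell\geq16$ put
$\zeta_0=2.565\,\ell+d$, where $d=0$ if $\alpha$ is special and $d=1.2$ if it
is not. Put $c_0=248$ for $\ell\leq7$, $c_0=35$ for $\ell=8$, and $c_0=25$ for
$\ell\geq9$. Finally, set $M_0=M(\ell,\zeta_0)$ and $R_0=R(\ell,\zeta_0,c_0)$.
\end{definition}

In every case $\zeta\geq\zeta_0$, and $\zeta_0$ satisfies \eqref{eq:range}.

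\begin{lemma}\label{lem:mono}
The following hold.
\begin{itemize}
\item[(i)] $\mathcal E(\ell,h,c)$ is decreasing in $\ell$ and in $h$, and
$R(\ell,\zeta,c)$ is decreasing in $\zeta$.
\item[(ii)] $\Delta(\alpha)\geq(M_0-R_0)F(X)$.
\end{itemize}
\end{lemma}

\pf None of $n,B,\varrho,\omega,\chi,\varepsilon_{j'}$ increases with $j'$.
None of $h^2\omega$, $h^2\varepsilon_d$, $\varrho$, $\chi$, $\vartheta$
increases with $h$. Also $L^3K^{1/2}e^{-3K/4}$ decreases with $\zeta$. This
gives (i).

By Propositions \ref{prop:main} and \ref{prop:error}, part (ii) will follow
from $R(\ell,\zeta,c)\leq R_0$, where $c=|C(\lambda/\ell)|+8$. This is clear
from (i) if $c\leq c_0$, and in particular for $\ell\leq7$. So let $\ell\geq8$
and $c>c_0$. The number $c$ enters only through the product
$$c\,\omega\,\bigl((h^2/3+B)\varrho+h^2\bigr)\qquad(j=1).$$
Put $y=\zeta/(\ell\sqrt a)$ and $y_0=\zeta_0/(\ell\sqrt a)$, so that
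$h=\sqrt3\,y+9/\pi\ell$. We have $y_0\leq0.788$ for $\ell=8$ and
$y_0\leq0.743$ for $\ell\geq9$.

Suppose $y\leq1$. Since $\lambda^2/\ell^2\geq2-2y^2$, Lemma \ref{lem:cos} gives
$c\leq896y^2-648$. We also have $h\leq2.1$. In that range
$(h^2/3+B)\varrho+h^2$ decreases with $h$, because its derivative is at most
$-0.62\varrho+2h$ and $\varrho>7.3$. The factor $\omega$ is proportional to
$\exp\bigl(-2\pi\sqrt3\,(1-1/\ell)y\bigr)$. So it is enough to know that for
all $y>0$,
$$(896y^2-648)e^{-9.52(y-0.788)}<35,\qquad
(896y^2-648)e^{-9.67(y-0.743)}<25 .$$
Each left side has its maximum near $y=0.96$, and these maxima are less than
$34.7$ and $22$. If $y>1$, use $c\leq248$ and (i) to compare with $y=1$. \qed

\begin{lemma}\label{lem:small}
Suppose $\ell\leq15$. Then $\Delta(\alpha)>0$ if $\alpha$ is not special, and
$\Delta(\alpha)+128P(N-4)>0$ if it is special.
\end{lemma}

\pf We evaluate the functions in Definitions \ref{def:M} and \ref{def:R}. The
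last three columns refer to special roots.
\begin{center}\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|c|c|c||c|c|c|}
\hline
$\ell$&3&4&5&6&7&8&9&10&11&12&13&14&15&10&12&14\\ \hline\hline
$N_0$&25&29&31&33&36&39&44&54&65&77&90&104&119&50&72&98\\ \hline
$M_0>$&15&19&21&21&21&18&14&19&24&29&35&41&47&9&18&27\\ \hline
$R_0<$&8&5&4&6&10&9&13&15&17&20&22&25&28&21&26&32\\ \hline
\end{tabular}
\end{center}
The result follows from Lemmas \ref{lem:mono}\,(ii) and \ref{lem:gain}. \qed

\begin{note}
The closest case is $\ell=9$, where $\zeta_0\approx24.244$ and
$h\approx1.6045$. For $j=1,2,3,4$ the minima of $A_j$ are about $337.3$,
$85.8$, $42.5$, $31.4$, and $M_0\approx15.2$. The first five terms
$\mathcal E_{j,j'}$ are about $0.088$, $0.189$, $0.046$, $0.016$, $0.007$. The
remaining ones add up to about $0.001$, and $R_0\approx12.0$.
\end{note}

\begin{lemma}\label{lem:large}
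The conclusion of Lemma \ref{lem:small} also holds for $\ell\geq16$.
\end{lemma}

\pf We first bound $M_0$. Put $\delta_j=k_j/\ell=1/j+1/j'-1/\ell$, and note that
$\delta_j^2=j^{-2}+j'^{-2}+\ell^{-2}$. For $\ell\geq16$,
$$\sum_{j=1}^{\ell-1}\delta_j\geq2\log\ell+0.15\geq5.69,\qquad
\sum_{j=2}^{\ell-2}\delta_j^2\geq1.202,\qquad
\sum_{j=2}^{\ell-2}\delta_j^3\geq0.399 .$$
Consequently
$$\frac2\ell\sum_j\kappa_j(\zeta_0+2.25)
\geq\ell(6.84\log\ell+0.513)+17.05+7.58\,d .$$
For $2\leq j\leq\ell-2$ we have $\mathcal I_j\subseteq[3\delta_j,2]$, and
$g(u)\geq2.58+0.68u$ on $[0,2]$. So the minima of these $A_j$ contribute at
least $7.83\,\ell$ to $M_0$.

For $j=1$ we have $k_1=\ell+1/(\ell-1)$ and $\bar\zeta_1\geq\zeta_0+0.8$. Hence
$\mathcal I_1\subseteq[3,\ 3.421-(4.1+1.1d)/\ell]$. The function $g$ is
decreasing and concave for $u\geq3$, and $g(u)\geq2.88+2.2(3.421-u)$ on
$[3.07,3.421]$. Thus $g\geq2.88+(9.02+2.42d)/\ell$ on $\mathcal I_1$. Since
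$k_1^2\geq\ell^2+2$, the minima of $A_1$ and $A_{\ell-1}$ contribute at least
$11.52\,\ell+40.04+9.68\,d+49/\ell$. Adding up, we find
$$M_0\geq\ell(6.84\log\ell-21.48)+58.4+17.2\,d+89/\ell .$$
By Lemmas \ref{lem:mono}\,(ii) and \ref{lem:gain} it is now enough to show that
$R_0/\ell$ is less than
$$\Omega(\ell)=6.84\log\ell-21.48+v/\ell+89/\ell^2,$$
where $v=95$ if $\alpha$ is special and $v=79$ if it is not. In both cases
$\Omega$ increases for $\ell\geq16$.

Suppose $\ell_1\leq\ell\leq\ell_2$, and let
$1.224\leq h_1\leq\frac3{2\pi}\bigl(2.565+(6+d)/\ell_2\bigr)$. By Lemma
\ref{lem:mono}\,(i),
$$R_0/\ell\ \leq\ R_1:=\exp\Bigl(\frac{19}{2.565\,\ell_1+d+6}\Bigr)
\bigl(\mathcal E(\ell_1,h_1,25)+10^{-5}\bigr).$$
Four intervals cover all $\ell\geq16$.
\begin{center}\small
\begin{tabular}{|c||c|c|c||c|c|c|}
\hline
&\multicolumn{3}{c||}{$\alpha$ not special}&\multicolumn{3}{c|}{$\alpha$ special}\\ \hline
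$\ell_1,\ \ell_2$&$h_1$&$R_1<$&$\Omega(\ell_1)>$&$h_1$&$R_1<$&$\Omega(\ell_1)>$\\ \hline\hline
$16,\ 19$&1.405&2.4&2.7&1.375&3.0&3.7\\ \hline
$20,\ 26$&1.356&2.9&3.1&1.334&3.4&3.9\\ \hline
$27,\ 44$&1.302&3.6&4.1&1.289&4.0&4.6\\ \hline
$45,\ \infty$&1.224&5.7&6.3&1.224&5.7&6.6\\ \hline
\end{tabular}
\end{center}
In each case $R_1<\Omega(\ell_1)$, as required. \qed

\begin{theorem}\label{thm:main}
Every root $\alpha$ of $E_{10}$ satisfies
$$\mult\alpha\ \geq\ p_8\bigl(1-(\alpha,\alpha)/2\bigr).$$
The inequality is strict if $\alpha$ is dominant of level at least $2$ and
height at least $340$.
\end{theorem}

\pf Both sides are invariant under $W$ and under $\alpha\mapsto-\alpha$, and
both equal $1$ when $\alpha$ is real. We may therefore take $\alpha$ positive,
use induction on its height, and assume that it is dominant. Theorem
\ref{thm:known}\,(iii) covers the heights below $340$. Theorem
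\ref{thm:known}\,(i) and Lemma \ref{lem:two} cover the levels up to $2$; at
level $2$ and height at least $340$ we have $N\geq3$ by Lemma
\ref{lem:chamber}\,(ii). In all remaining cases, Proposition \ref{prop:step}
and Lemmas \ref{lem:small} and \ref{lem:large} give
$\mult\alpha>P(N(\alpha))$. \qed

\begin{corollary}\label{cor:min}
For each $n\geq0$, the smallest multiplicity of a root of norm $2-2n$ is
$p_8(n)$. For $n\geq48$, the roots of this norm that attain it are exactly the
$W$-conjugates of $\pm(1,n-1,0)$.
\end{corollary}

\pf The root $(1,n-1,0)$ has norm $2-2n$ and multiplicity $p_8(n)$, so the
first assertion follows from Theorem \ref{thm:main}. Let $\alpha$ be dominant
with $N=n-1\geq47$. Its height is its pairing with $(30,31,\rho)$, and
$N(30,31,\rho)=620$. The reverse Cauchy-Schwarz inequality gives
$\hgt\alpha\geq2\sqrt{620N}>340$. So equality in Theorem \ref{thm:main} forces
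$\ell=1$. Then $\lambda\cdot\theta\leq1$, which implies $\lambda=0$. \qed

\end{document}
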